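\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Abal}{\mathcal A_{\mathrm{bal}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline s}
\newcommand{\os}{\overline s}
\DeclareMathOperator{\supp}{supp}

\title{Large deviations for reducible Markov chains by counting blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
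We give a short proof of the weak large deviation principles for the pair empirical measure, the occupation measure and the empirical process of an arbitrary Markov chain on a countable set, including the expressions of the rate functions stated by Daures. The three lower bounds come from one application of Stirling's formula, to lists of long blocks sorted by their first letter. The proof uses no subadditivity, ergodic theorem, approximation of stationary measures or contraction principle.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X=(X_n)_{n\geq1}$ is a Markov chain on a countable discrete set $S$, with kernel $p$, initial distribution $\beta$ and law $\PP$. Nothing is assumed about $p$ or $\beta$. We are interested in the empirical measures
\[
L^{(k)}_n=\frac1n\sum_{i=1}^n\delta_{(X_i,\dots,X_{i+k-1})},\qquad k\in\N\cup\{\infty\},
\]
where $\N=\{1,2,\dots\}$, and where the window is $(X_i,X_{i+1},\dots)$ if $k=\infty$. The values $k=1,2,\infty$ give the occupation measure (level 2), the pair empirical measure and the empirical process (level 3).

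The theory founded by Donsker and Varadhan \cite{DV1,DV3} provides a large deviation principle (LDP) for these measures under irreducibility and tightness hypotheses; see \cite{deacosta,DZ}. Without such hypotheses, the upper bound may fail for closed sets \cite{BJV} and the rate function may be nonconvex \cite{dinwoodie}. A \emph{weak} LDP nevertheless always holds. Its rate function is the classical one on a set of \emph{admissible} measures, and is infinite elsewhere.

We take the statements, and the following account of their history, from Daures \cite{daures}. Fayolle and de La Fortelle \cite{FF} considered pair measures, but their statement needs a correction. Jiang and Wu \cite{JW} obtained levels 2 and 3 by functional-analytic methods. Rassoul-Agha and Sepp\"al\"ainen \cite[Corollary 13.6]{RS} outline how to adapt the irreducible proof at level 2. Daures himself gives a subadditive proof, since carried over to $\mathbb R^d$ in \cite{daures2}. He first constructs an abstract rate function for pairs. He then identifies it through convex biconjugation, a variant of Varadhan's lemma and a cycle decomposition, and finally transfers the result to the other levels.

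The difficulty lies in the lower bound at a stationary law $Q$ which is not ergodic and may charge infinitely many states and classes. The usual change of measure needs an ergodic theorem. One must therefore first replace $Q$ by ergodic measures while controlling the entropy, as in \cite{FO,EKW} or, for countable alphabets, \cite{takahasi}. In a reducible chain, these measures must moreover be produced and joined class by class.

We work with $Q$ itself. We take words of a large length $m$ in exactly the proportions prescribed by $Q$, sort them by their first letter, and insert short connecting words. Every resulting trajectory has the right statistics, because the proportions are imposed and $Q$ is stationary. The number of these trajectories is a product of multinomial coefficients. Connecting the words, and keeping only finitely many of them, costs $O(1)$ per word, which disappears as $m\to\infty$. This gives the lower bound at all levels together. It also closes a cycle of elementary inequalities between the candidate rate functions, so that they are identified at the same time.

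Several ingredients are borrowed. Rearranging pieces of trajectories along the order of the classes, and joining them by bounded words whose ends lie in a finite set, is the \emph{stitching} idea of \cite{daures}. Multinomial counting is the method of types; see \cite[Section 2.1]{DZ}, and \cite{CCC} for finite Markov chains. Using long blocks to absorb boundary costs is standard in statistical mechanics \cite{lanford}. The upper bound and the comparisons between $\Lambda^*$, $J$ and $R$ below are classical \cite{DV1,DV3,RS}, and we include their proofs. Our contribution is the proof of Proposition~\ref{prop:lower}, which removes the need for all the other steps.

After stating the results, we prove the estimates common to all levels in Section~\ref{sec:count}. Sections~\ref{sec:pair}, \ref{sec:two} and~\ref{sec:three} conclude for pairs, level 2 and level 3 respectively.

\subsection{Definitions and main results}

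Let $k\in\N\cup\{\infty\}$, and give $S^\infty=S^\N$ the product topology. The space $\Pc(S^k)$ of probability measures carries the weak topology. We write $\langle\mu,V\rangle=\int V\,d\mu$, and $\Ec(\mathcal X)$ denotes the set of functions $e^V$ with $V$ bounded and continuous on $\mathcal X$.

\begin{definition}
The sequence $(L_n^{(k)})$ satisfies the weak LDP with rate function $I$ if $I:\Pc(S^k)\to[0,\infty]$ is lower semicontinuous and, for $U$ open and $F$ compact,
\[
\liminf_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in U)\geq-\inf_UI,\qquad
\limsup_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in F)\leq-\inf_FI.
\]
\end{definition}

A \emph{word} is a finite sequence of \emph{letters} of $S$. For $u\in S^j$, set $|u|=j$, $p(u)=\prod_{i<j}p(u_i,u_{i+1})$ and $\PP_j(u)=\beta(u_1)p(u)$. For $\mu\in\Pc(S^k)$ and $j\leq k$, let $\mu^{(j)}$ be the law of the first $j$ coordinates, and abbreviate $\mu^{(|u|)}(u)$ to $\mu(u)$. We call $\mu$ \emph{balanced} if $\sum_x\mu(xu)=\mu(u)$ for all words $u$ with $1\leq|u|<k$. This is no condition for $k=1$, and it is shift invariance for $k=\infty$.

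Write $x\leadsto y$ if $p(x\xi y)>0$ for some possibly empty word $\xi$. Likewise, write $\beta\leadsto y$ if $\PP_{|\xi|+1}(\xi y)>0$ for some such $\xi$. A \emph{class} is a maximal nonempty set $C$ such that $x\leadsto y$ for all $x,y\in C$. Some letters may belong to no class. The relation $\leadsto$ induces a partial order on the classes.

\begin{definition}[Admissibility]
A measure $\mu\in\Pc(S^k)$ is admissible if it is carried by $\bigcup_CC^k$, and the classes $C$ with $\mu(C^k)>0$ are reachable from $\beta$ and totally ordered by $\leadsto$. These measures form the set $\Ac^{(k)}$, and the balanced ones among them form $\Abal^{(k)}$.
\end{definition}

Note that $\Abal^{(1)}=\Ac^{(1)}$, and that $\mu\in\Ac^{(k)}$ implies $\mu^{(1)}\in\Ac^{(1)}$. We now define three candidate rate functions. With $V$ ranging over bounded continuous functions on $S^k$, let
\[
\Lambda^{(k)}(V)=\limsup_{n\to\infty}\frac1n\log\EE\big[e^{n\langle L_n^{(k)},V\rangle}\big],\qquad
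(\Lambda^{(k)})^*(\mu)=\sup_V\big(\langle\mu,V\rangle-\Lambda^{(k)}(V)\big).
\]
For finite $k$, the Donsker--Varadhan entropy is
\[
J^{(k)}(\mu)=\sup_{f\in\Ec(S^k)}\Big\langle\mu,\log\frac f{P^{(k)}f}\Big\rangle,\qquad
P^{(k)}f(u)=\sum_{y\in S}p(u_k,y)f(u_2\dots u_ky).
\]
Let $H(\cdot|\cdot)$ denote relative entropy, and put $(\mu^{(k-1)}\otimes p)(uy)=\mu(u)p(u_{k-1},y)$. We set
\begin{align*}
R^{(k)}(\mu)&=H(\mu\,|\,\mu^{(k-1)}\otimes p),\qquad 2\leq k<\infty,\\
R^{(1)}(\mu)&=\inf\{R^{(2)}(\nu)\ |\ \nu\in\Pc(S^2)\text{ balanced},\ \nu^{(1)}=\mu\}.
\end{align*}
For $k=\infty$ and $\mu$ shift invariant, let $\mu^*$ be the law on the space $S^{-\N_0}$ of sequences $\omega=(\dots,\omega_{-1},\omega_0)$ under which the last $j$ coordinates have law $\mu^{(j)}$, for every $j$. Let $\nu^*$ be the law of $\omega y$, where $\omega$ has law $\mu^*$ and the appended letter $y$ is drawn from $p(\omega_0,\cdot)$. With $P^{(\infty)}f(\omega)=\sum_yp(\omega_0,y)f(\omega y)$, we set
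\[
J^{(\infty)}(\mu)=\sup_{f\in\Ec(S^{-\N_0})}\Big\langle\mu^*,\log\frac f{P^{(\infty)}f}\Big\rangle,\qquad
R^{(\infty)}(\mu)=H(\mu^*|\nu^*).
\]

The following are Theorems 1.3, 1.4 and 1.5 of \cite{daures}. We state the first one for all finite $k\geq2$, since the proof is the same as for $k=2$.

\begin{theorem}[Pairs and longer windows]\label{thm:pair}
For $2\leq k<\infty$, the sequence $(L^{(k)}_n)$ satisfies the weak LDP with rate function
\begin{equation}\label{eq:rate}
I^{(k)}(\mu)=\begin{cases}
(\Lambda^{(k)})^*(\mu)=J^{(k)}(\mu)=R^{(k)}(\mu)&\text{if }\mu\in\Abal^{(k)},\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}[Level 2]\label{thm:two}
The sequence $(L^{(1)}_n)$ satisfies the weak LDP, and its rate function is given by \eqref{eq:rate} with $k=1$.
\end{theorem}

\begin{theorem}[Level 3]\label{thm:three}
The sequence $(L^{(\infty)}_n)$ satisfies the weak LDP, and its rate function is given by \eqref{eq:rate} with $k=\infty$.\footnote{In \cite{daures}, the sum defining $L_n^{(\infty)}$ runs over the windows starting at $2,\dots,n+1$. This moves $n\langle L_n^{(\infty)},V\rangle$ by at most $2\sup|V|$. It therefore changes neither $\Lambda^{(\infty)}$ nor the functions $\us,\os$ of Section~\ref{sec:RL}, and the theorem holds for both conventions.} If $\mu\in\Abal^{(\infty)}$ and $H(\mu^{(1)}|\beta)<\infty$, then also
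\begin{equation}\label{eq:specific}
I^{(\infty)}(\mu)=\lim_{m\to\infty}\frac1mH(\mu^{(m)}|\PP_m).
\end{equation}
\end{theorem}

\section{Weak LDP by counting}\label{sec:count}

\subsection{Notations and standard facts}

We use two textbook properties of relative entropy. The first is the variational formula \cite[Lemma 6.2.13]{DZ}: on a Polish space $\mathcal X$,
\begin{equation}\label{eq:var}
H(\mu|\nu)=\sup_{f\in\Ec(\mathcal X)}\big(\langle\mu,\log f\rangle-\log\langle\nu,f\rangle\big).
\end{equation}
It shows that $H$ is lower semicontinuous and does not increase when coordinates are deleted. The second is the chain rule \cite[Theorem D.13]{DZ}: for probability measures $\mu,\nu$ and kernels $q,r$ on countable sets,
\begin{equation}\label{eq:chainrule}
H(\mu\otimes q\,|\,\nu\otimes r)=H(\mu|\nu)+\sum_u\mu(u)H\big(q(u,\cdot)|r(u,\cdot)\big).
\end{equation}

For a shift-invariant $Q\in\Pc(S^\N)$, define
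\[
h(Q)=\sup_{2\leq j<\infty}R^{(j)}(Q^{(j)}).
\]
The measures $Q^{(j)}$ and $Q^{(j-1)}\otimes p$ are the laws of the last $j$ coordinates under the two measures defining $R^{(\infty)}(Q)$. Deleting coordinates therefore gives
\begin{equation}\label{eq:mono}
R^{(2)}(Q^{(2)})\leq R^{(3)}(Q^{(3)})\leq\dots\leq h(Q)\leq R^{(\infty)}(Q).
\end{equation}
For $\gamma\in\Pc(S)$, let $\gamma_m(w)=\gamma(w_1)p(w)$, a probability measure on $S^m$. Iterating \eqref{eq:chainrule} gives
\begin{equation}\label{eq:chain}
H(Q^{(m)}|\gamma_m)=H(Q^{(1)}|\gamma)+\sum_{j=2}^mR^{(j)}(Q^{(j)}).
\end{equation}

Finally, every neighborhood of $\mu\in\Pc(S^k)$ contains a set of the form $\{\nu\ |\ \|\nu^{(\ell)}-\mu^{(\ell)}\|_1<\delta\}$, with $\ell\leq k$ finite and $\delta>0$. For $k=\infty$, see \cite[Lemma 6.5.14]{DZ}.

\subsection{Ruelle--Lanford functions}\label{sec:RL}

With $U$ ranging over the open neighborhoods of $\mu\in\Pc(S^k)$, let
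\[
\us^{(k)}(\mu)=\inf_U\liminf_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in U),\qquad
\os^{(k)}(\mu)=\inf_U\limsup_{n\to\infty}\frac1n\log\PP(L_n^{(k)}\in U).
\]
If $\us^{(k)}=\os^{(k)}=s$, then the weak LDP holds with rate function $-s$ \cite[Theorem 4.1.11]{DZ}. Indeed, the sets $\{s<a\}$ are open, the lower bound is immediate, and the upper bound follows by taking a finite subcover.

The core of the paper is the next estimate, which is proved in Section~\ref{sec:blocks}.

\begin{proposition}\label{prop:lower}
Let $Q\in\Pc(S^\N)$ be shift invariant, with $Q^{(1)}\in\Ac^{(1)}$. Then
\[
\us^{(k)}(Q^{(k)})\geq-h(Q),\qquad k\in\N\cup\{\infty\}.
\]
\end{proposition}

The estimates in the other direction are routine.

\begin{lemma}\label{lem:upper}
Let $k\in\N\cup\{\infty\}$ and $\mu\in\Pc(S^k)$. Then $\os^{(k)}(\mu)\leq-(\Lambda^{(k)})^*(\mu)$. If $\mu\notin\Abal^{(k)}$, then $\os^{(k)}(\mu)=-\infty$.
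\end{lemma}

\begin{proof}
Markov's inequality, applied to the neighborhood $\{\nu\ |\ \langle\nu,V\rangle>\langle\mu,V\rangle-\eps\}$, gives $\os^{(k)}(\mu)\leq\Lambda^{(k)}(V)-\langle\mu,V\rangle+\eps$. This proves the first claim.

Suppose that $\os^{(k)}(\mu)>-\infty$. Then there are times $n_i\to\infty$ and trajectories $\omega^i$, all of whose prefixes have positive probability, such that the empirical measure $\mu_i$ of $\omega^i$ at time $n_i$ tends to $\mu$. Since $|\sum_x\mu_i(xu)-\mu_i(u)|\leq1/n_i$ for $|u|<k$, the measure $\mu$ is balanced.

If $\mu(u)>0$, then for large $i$ the trajectory $\omega^i$ contains two nonoverlapping copies of $u$, so all the letters of $u$ lie in one class. Hence $\mu$ is carried by $\bigcup_CC^k$. If $x,y$ are letters with $\mu(x),\mu(y)>0$, then both occur in $\omega^i$ for large $i$. Their classes are therefore comparable and reachable from $\beta$. Thus $\mu\in\Abal^{(k)}$.
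\end{proof}

By Lemma~\ref{lem:upper}, the weak LDP with rate function \eqref{eq:rate} follows once we know that, for $\mu\in\Abal^{(k)}$,
\begin{equation}\label{eq:cycle}
R^{(k)}(\mu)\overset{\mathrm{(a)}}\leq J^{(k)}(\mu)\overset{\mathrm{(b)}}\leq(\Lambda^{(k)})^*(\mu)
\leq-\os^{(k)}(\mu)\leq-\us^{(k)}(\mu)\overset{\mathrm{(c)}}\leq R^{(k)}(\mu).
\end{equation}
The two unlabelled inequalities are already known. We will verify (a) and (b) directly, and deduce (c) from Proposition~\ref{prop:lower}.

\subsection{A preliminary example}

\begin{example}
Let $S=\{1,2\}$, $\beta=\delta_1$, $p(1,1)=p(1,2)=\frac12$ and $p(2,2)=1$. Let $Q$ give mass $\frac12$ to each constant sequence, so that $h(Q)=\frac12\log2$. The words of length $m$ charged by $Q$ are $1\dots1$ and $2\dots2$. Neither has the statistics of $Q$, but a list containing equally many of each does. The chain can follow this list only if the words $1\dots1$ come first. The resulting trajectory of length $n$ has probability $2^{-n/2}=e^{-nh(Q)}$. In general there are many sorted lists, and their number supplies the entropy of $Q$.
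\end{example}

\subsection{Sorting and stitching blocks}\label{sec:blocks}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $h(Q)<\infty$. Then $R^{(2)}(Q^{(2)})<\infty$, so $Q$-almost every sequence uses only transitions with $p(x,y)>0$. Fix $\ell\in\N$ and $\eps\in(0,\frac12)$, and consider the event
\[
E_n=\big\{L_n^{(\ell)}(u)\geq Q(u)-3\eps\ \text{ for all }u\in S^\ell\big\}.
\]
On $E_n$ we have $\|L_n^{(\ell)}-Q^{(\ell)}\|_1\leq2\sum_{u\in S^\ell}\min(Q(u),3\eps)$, which tends to $0$ with $\eps$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\frac1n\log\PP(E_n)\geq-h(Q).
\end{equation}

\smallskip
\emph{Step 1: connecting words.} Choose a finite set $K\subseteq\supp Q^{(1)}$ with $Q^{(1)}(K)>1-\eps$. By admissibility, $K$ has a total order such that $x\leq y$ implies $x\leadsto y$. For each $(x,y)\in K^2$ with $x\leadsto y$, fix a word $\xi_{x,y}$ with $p(x\xi_{x,y}y)>0$. For each $y\in K$, fix a word $\xi_y$ with $\PP_{|\xi_y|+1}(\xi_yy)>0$. Let $\eta\in(0,1]$ be the smallest of these finitely many probabilities, and $\tau$ the largest length of these words.

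\smallskip
\emph{Step 2: blocks.} Now take any integer $m>(\ell+\tau)/\eps$. By stationarity, the first and the $m$-th letters both lie in $K$ with $Q$-probability greater than $1-2\eps$. Hence there is a finite set $W\subseteq\supp Q^{(m)}$ of words that begin and end in $K$, with $Q^{(m)}(W)>1-2\eps$.

Every $w\in W$ satisfies $w_m\leadsto w_1$. To see this, let $A=\{z\ |\ w_m\leadsto z\}$, which contains $w_m$. Under $Q$, the sequence $i\mapsto\mathbf 1_A(\omega_i)$ is almost surely nondecreasing and has constant mean, so it is almost surely constant. As $Q(w)>0$, we get $w_1\in A$.

\smallskip
\emph{Step 3: sorted lists.} For $n$ large, put
\[
n_w=\Big\lfloor\frac nm\,Q(w)\Big\rfloor\quad(w\in W),\qquad
N_x=\sum_{w\in W,\,w_1=x}n_w,\qquad N=\sum_{w\in W}n_w\leq\frac nm.
\]
Consider the lists $(w^1,\dots,w^N)$ in which each $w\in W$ appears exactly $n_w$ times and whose first letters satisfy $w^1_1\leq\dots\leq w^N_1$. There are
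\[
M_n=\frac{\prod_{x\in K}N_x!}{\prod_{w\in W}n_w!}
\]
such lists. In each of them, $w^{i-1}_m\leadsto w^{i-1}_1\leadsto w^i_1$. We can therefore form the word
\[
G=\xi^1w^1\xi^2w^2\cdots\xi^Nw^N,\qquad \xi^1=\xi_{w^1_1},\qquad\xi^i=\xi_{w^{i-1}_m,\,w^i_1}\quad(i\geq2).
\]
The event $[G]$ that $X$ begins with $G$ has probability at least $\eta^N\prod_{w\in W}p(w)^{n_w}$.

These $M_n$ events are disjoint. Indeed, all the lists have the same sequence of first letters. If two lists first differ at index $i$, their words thus agree up to the end of $\xi^i$, and differ within the next $m$ letters.

\smallskip
\emph{Step 4: each $[G]$ is contained in $E_n$.} For $u\in S^\ell$, let $c_u(w)\leq m$ be the number of occurrences of $u$ in $w$. Stationarity gives $\sum_{w\in S^m}Q(w)c_u(w)=(m-\ell+1)Q(u)$, whence
\[
\sum_{w\in W}Q(w)c_u(w)\geq mQ(u)-\ell-2\eps m.
\]
The word $G$ contains at least $\sum_{w\in W}n_wc_u(w)$ occurrences of $u$. Since $|G|\leq n+n\tau/m$, at most $n\tau/m$ of them start after time $n$. Hence, on $[G]$,
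\[
L_n^{(\ell)}(u)\geq\frac1n\sum_{w\in W}n_wc_u(w)-\frac\tau m
\geq Q(u)-2\eps-\frac{\ell+\tau}m-\frac{m\,\#W}n.
\]
For $n$ large, this is at least $Q(u)-3\eps$ for all $u$ simultaneously.

\smallskip
\emph{Step 5: counting.} We have shown that $\PP(E_n)\geq M_n\,\eta^{n/m}\prod_{w\in W}p(w)^{n_w}$ for large $n$. Let $a_x=\sum_{w\in W,\,w_1=x}Q(w)$. By Stirling's formula, $\frac mn\log M_n\to\sum_{w\in W}Q(w)\log(a_{w_1}/Q(w))$. Consequently,
\[
\liminf_{n\to\infty}\frac1n\log\PP(E_n)\geq\frac{\log\eta-D}m,\qquad
D=\sum_{w\in W}Q(w)\log\frac{Q(w)}{a_{w_1}p(w)}.
\]
Take $\gamma=Q^{(1)}$ in \eqref{eq:chain}, so that $H(Q^{(m)}|\gamma_m)\leq m\,h(Q)<\infty$. Omitting the terms with $Q(w)=0$ or $a_x=0$, we have
\[
D=H(Q^{(m)}|\gamma_m)+\sum_{w\in S^m\setminus W}Q(w)\log\frac{\gamma_m(w)}{Q(w)}+\sum_{x\in K}a_x\log\frac{\gamma(x)}{a_x}.
\]
Since $a\log(b/a)\leq b$, each of the last two sums is at most $1$. Thus
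\[
\liminf_{n\to\infty}\frac1n\log\PP(E_n)\geq-h(Q)-\frac{2-\log\eta}m.
\]
Neither $E_n$ nor $\eta$ depends on $m$. Letting $m\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\section{Identification of the rate function}\label{sec:pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\mu\in\Abal^{(k)}$. In \eqref{eq:cycle}, inequality (a) is Lemma~\ref{lem:a} below and (b) is Lemma~\ref{lem:b}. For (c), apply Proposition~\ref{prop:lower} to the measure $Q$ of Lemma~\ref{lem:c}.
\end{proof}

\begin{lemma}\label{lem:a}
If $2\leq k\leq\infty$ and $\mu\in\Pc(S^k)$ is balanced, then $R^{(k)}(\mu)\leq J^{(k)}(\mu)$.
\end{lemma}

\begin{proof}
Let $k$ be finite. As $\mu$ is balanced, $\langle\mu,P^{(k)}f\rangle=\langle\mu^{(k-1)}\otimes p,f\rangle$. By Jensen's inequality,
\[
\Big\langle\mu,\log\frac f{P^{(k)}f}\Big\rangle\geq\langle\mu,\log f\rangle-\log\langle\mu^{(k-1)}\otimes p,f\rangle.
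\]
Take the supremum over $f$ and use \eqref{eq:var}. For $k=\infty$, argue in the same way from $\langle\mu^*,P^{(\infty)}f\rangle=\langle\nu^*,f\rangle$.
\end{proof}

\begin{lemma}\label{lem:b}
Let $1\leq k<\infty$, $f\in\Ec(S^k)$ and $V=\log(f/P^{(k)}f)$. Then $\Lambda^{(k)}(V)=0$. In particular, $J^{(k)}\leq(\Lambda^{(k)})^*$.
\end{lemma}

\begin{proof}
With $Y_i=(X_i,\dots,X_{i+k-1})$, we have
\[
e^{n\langle L_n^{(k)},V\rangle}=\frac{f(Y_1)}{f(Y_{n+1})}\prod_{i=1}^n\frac{f(Y_{i+1})}{P^{(k)}f(Y_i)}.
\]
The product has mean $1$ by the Markov property, and the prefactor is bounded away from $0$ and $\infty$.
\end{proof}

\begin{lemma}\label{lem:c}
If $2\leq k<\infty$ and $\mu\in\Pc(S^k)$ is balanced, then there is a shift-invariant $Q$ with $Q^{(k)}=\mu$ and $h(Q)=R^{(k)}(\mu)$.
\end{lemma}

\begin{proof}
Let $q(u,y)=\mu(uy)/\mu(u)$ for $u\in\supp\mu^{(k-1)}$. Draw the first $k-1$ letters from $\mu^{(k-1)}$, and each later letter from $q(u,\cdot)$, where $u$ consists of the $k-1$ preceding letters. The resulting law $Q$ satisfies $Q^{(k)}=\mu$, and is shift invariant because $\mu$ is balanced. By \eqref{eq:chainrule}, for all $j\geq k$,
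\[
R^{(j)}(Q^{(j)})=\sum_{u\in S^{k-1}}\mu(u)H\big(q(u,\cdot)|p(u_{k-1},\cdot)\big)=R^{(k)}(\mu).
\]
We conclude by \eqref{eq:mono}.
\end{proof}

\section{Level-2 weak LDP}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\mu\in\Ac^{(1)}$, and let $\nu\in\Pc(S^2)$ be balanced with $\nu^{(1)}=\mu$. Proposition~\ref{prop:lower}, applied to the extension of $\nu$ given by Lemma~\ref{lem:c}, yields $-\us^{(1)}(\mu)\leq R^{(2)}(\nu)$. Taking the infimum over $\nu$ gives (c) in \eqref{eq:cycle}. Inequality (b) is Lemma~\ref{lem:b}, and (a) is the next lemma.
\end{proof}

The following is one half of a classical duality; see \cite{DV3} or \cite[Theorem 13.1]{RS}. We prove it by the usual device of restricting the dual variable to a box.

\begin{lemma}
For all $\mu\in\Pc(S)$, we have $R^{(1)}(\mu)\leq J^{(1)}(\mu)$.
\end{lemma}

\begin{proof}
Assume that $J^{(1)}(\mu)<\infty$, and write $pf=P^{(1)}f$. For $M\in\N$, the function $\Phi(g)=\langle\mu,g-\log pe^g\rangle$ is continuous on the compact product space $[-M,M]^S$, by dominated convergence. Let $g$ be a maximizer, and set
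\[
\nu_M(x,y)=\mu(x)\,\frac{p(x,y)e^{g(y)}}{pe^g(x)}.
\]
The first marginal of $\nu_M$ is $\mu$; call the second one $\lambda_M$. Then $\partial\Phi/\partial g(y)=\mu(y)-\lambda_M(y)$. By maximality, $g(y)=M$ where this derivative is positive, and $g(y)=-M$ where it is negative. Therefore
\[
J^{(1)}(\mu)\geq\Phi(g)=H(\nu_M|\mu\otimes p)+\langle\mu-\lambda_M,g\rangle
=H(\nu_M|\mu\otimes p)+M\|\mu-\lambda_M\|_1.
\]
It follows that $\lambda_M\to\mu$ as $M\to\infty$, so $(\nu_M)$ is tight. Any limit point $\nu$ has both marginals equal to $\mu$, and $R^{(2)}(\nu)=H(\nu|\mu\otimes p)\leq J^{(1)}(\mu)$ by lower semicontinuity.
\end{proof}

\section{Level-3 weak LDP}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\mu\in\Abal^{(\infty)}$. Inequality (a) in \eqref{eq:cycle} is Lemma~\ref{lem:a}. Proposition~\ref{prop:lower} and \eqref{eq:mono} give (c), in the form
\begin{equation}\label{eq:hsandwich}
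-\us^{(\infty)}(\mu)\leq h(\mu)\leq R^{(\infty)}(\mu).
\end{equation}
For (b), let $f\in\Ec(S^{-\N_0})$ and fix a letter $z$. For $u\in S^j$, put $f_j(u)=f(\dots zzzu)$, and let $V_j=\log(f_j/P^{(j)}f_j)$. Regard $V_j$ as a function of the first $j$ coordinates of $S^\N$. Then $\Lambda^{(\infty)}(V_j)=\Lambda^{(j)}(V_j)=0$ by Lemma~\ref{lem:b}, so
\[
(\Lambda^{(\infty)})^*(\mu)\geq\langle\mu^{(j)},V_j\rangle=\int V_j(\omega_{1-j},\dots,\omega_0)\,\mu^*(d\omega).
\]
The integrands are uniformly bounded. By the continuity of $f$ and dominated convergence, they tend pointwise to $\log(f/P^{(\infty)}f)$. Letting $j\to\infty$ and taking the supremum over $f$ gives (b). This proves the weak LDP with rate function \eqref{eq:rate}.

All the terms of \eqref{eq:cycle} are now equal, so \eqref{eq:hsandwich} shows that $I^{(\infty)}(\mu)=h(\mu)$. By \eqref{eq:mono}, this is the limit of the nondecreasing sequence $R^{(j)}(\mu^{(j)})$. If $H(\mu^{(1)}|\beta)<\infty$, then \eqref{eq:chain} with $\gamma=\beta$ and Ces\`aro's lemma give \eqref{eq:specific}.
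\end{proof}

\end{document}
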